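# A short proof of the Buet–Leonardi–Masnou convergence theorem for approximate mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buet, Leonardi and Masnou proved that the approximate mean curvatures of varifolds approaching a rectifiable varifold converge to its generalized mean curvature, with explicit stability rates. We give a short proof of all three forms of their theorem. It rests on one elementary lemma about radial averages, applied in the same way to the mass and to the first variation. The proof also improves the dependence on the evaluation point from $|z-x|/\varepsilon^2$ to $|z-x|/\varepsilon$, and it applies at crossings and triple junctions.

## 1. The known theorem

### Notation

Let $1\le d<n$ and let $\Omega\subset\mathbb R^n$ be open. Let $G$ be the Grassmannian of $d$-planes, each identified with its orthogonal projection. We give $\mathbb R^n\times G$ the metric $|y-y'|+\|S-S'\|$. Balls are open, $B^\eta$ is the $\eta$-neighbourhood of $B$, and $\omega_d$ is the volume of the unit $d$-ball. We write $\sigma(f)=\int f\,d\sigma$.

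A *varifold* $W$ is a positive Radon measure on $\Omega\times G$. Its *mass* $\|W\|$ is its projection to $\Omega$, and its *first variation* is
$$\delta W(\varphi)=\int S\,\nabla\varphi(y)\,dW(y,S)\in\mathbb R^n,\qquad \varphi\in C^1_c(\Omega).$$
A varifold $V$ has *locally bounded first variation* if $\delta V$ is a Radon measure. Its *generalized mean curvature* $H$ is then given by the Lebesgue decomposition $\delta V=-H\|V\|+\delta V_s$. The *rectifiable* varifolds are those of the form $v(M,\theta)=\theta\,\mathcal H^d|_M\otimes\delta_{T_yM}$, with $M$ countably $d$-rectifiable.

Fix even, nonnegative, nonzero functions $\rho\in C^1(\mathbb R)$ and $\xi\in C^0(\mathbb R)$ supported in $[-1,1]$. For $k\in\{\rho,\xi\}$ and a scale $\varepsilon>0$, put
$$C_k=d\,\omega_d\int_0^1k(t)\,t^{d-1}\,dt,\qquad k_z(y)=\frac{k(|y-z|/\varepsilon)}{C_k\,\varepsilon^d}.$$
The *approximate mean curvature* and its *orthogonal* version [2, Definitions 4.1 and 4.6] are
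$$H^W_\varepsilon(z)=-\frac{\delta W(\rho_z)}{\|W\|(\xi_z)},\qquad H^{W,\perp}_\varepsilon(z)=\int_G(I-S)\,H^W_\varepsilon(z)\,d\nu_z(S).$$
They are defined when the denominator is positive. Here $W=\|W\|\otimes\nu_y$ is a fixed disintegration into probability measures, with $\nu_y=\delta_{T_yM}$ for a submanifold $M$.

The *localized bounded Lipschitz distance* is
$$\Delta_B(V,W)=\sup\{|W(f)-V(f)|:\ |f|\le1,\ \operatorname{Lip}f\le1,\ \operatorname{spt}f\subset B\times G\}.$$
Restricting to functions independent of $S$ defines $\Delta_B(\|V\|,\|W\|)$.

### Statement

The three parts below are Theorems 4.3, 4.5 and 4.8 of [2].

**Theorem A (Buet–Leonardi–Masnou).**

**I.** *Let $V$ be rectifiable with locally bounded first variation. Then $H^V_\varepsilon(x)\to H(x)$ as $\varepsilon\to0$, for $\|V\|$-a.e. $x$.*

*In II and III, assume that $\rho'$ and $\xi$ are Lipschitz. Let $V_i$ be arbitrary varifolds and let $\varepsilon_i,\eta_i,d_i,\tau_i$ be positive sequences tending to $0$. Write $h_i=|z_i-x|$.*

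**II.** *Let $V$ be as in I. Suppose that for all balls $B\subset\Omega$ centred on $\operatorname{spt}\|V\|$,*
$$\Delta_B(V,V_i)\le d_i\min\{\|V\|(B^{\eta_i}),\|V_i\|(B^{\eta_i})\}.$$
*Then for $\|V\|$-a.e. $x$, whenever $d_i+h_i=o(\varepsilon_i^2)$ and $\eta_i=o(\varepsilon_i)$, we have*
$$|H^{V_i}_{\varepsilon_i}(z_i)-H^V_{\varepsilon_i}(x)|\le C\|\rho\|_{W^{2,\infty}}\frac{d_i+h_i}{\varepsilon_i^2}\quad\text{for large }i,$$
*and $H^{V_i}_{\varepsilon_i}(z_i)\to H(x)$.*

**III.** *Let $V=v(M,1)$, where $M$ is a $C^2$ submanifold without boundary. Let $T$ be a $C^1$ extension of $y\mapsto T_yM$ to a neighbourhood of $M$. Let $x\in M$ and $z_i\in\operatorname{spt}\|V_i\|$. Suppose that*
$$\Delta_B(\|V\|,\|V_i\|)\le d_i\min\{\|V\|(B^{\eta_i}),\|V_i\|(B^{\eta_i})\}$$
*for all balls $B$ centred on $M$ and contained in a neighbourhood of $x$, and that*
$$\int_G\|S-T(y)\|\,d\nu^i_y(S)\le\tau_i\quad\text{for }y\in B_{\varepsilon_i+h_i}(x)\cap\operatorname{spt}\|V_i\|.$$
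*If $d_i+\eta_i+h_i=o(\varepsilon_i)$, then*
$$|H^{V_i,\perp}_{\varepsilon_i}(z_i)-H^{V,\perp}_{\varepsilon_i}(x)|\le C\,\frac{d_i+\tau_i+h_i}{\varepsilon_i}\quad\text{for large }i.$$
*If also $\tau_i=o(\varepsilon_i)$, then $H^{V_i,\perp}_{\varepsilon_i}(z_i)\to H(x)$.*

The arXiv version of [2] prints the inequality in III before imposing the scale condition $d_i+\eta_i+h_i=o(\varepsilon_i)$. Its proof uses that condition, through its Lemma 4.4. Section 5 shows that the inequality is false if the condition is simply omitted.

### Later work

The method of [2] was extended to second fundamental forms in [3]. Buet and Rumpf [4] treat variants of $H_\varepsilon$. They prove consistency on $C^2$ hypersurfaces by Taylor expansion, and stability for Ahlfors regular limits using the flat and Prokhorov distances. Sagueni [5] treats further variants and uses part I as an input. I know of no earlier proof of Theorem A in full generality that is simpler than the original.

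## 2. What is new

Let $V$ have locally bounded first variation, and write $\mu=\|V\|$. Call $x\in\Omega$ a *good point* if there are $\theta\in(0,\infty)$ and a vector $H(x)$ such that, as $r\to0$,
$$\frac{\mu(B_r(x))}{\omega_dr^d}\to\theta,\qquad \frac{\delta V(B_r(x))}{\omega_dr^d}\to-\theta H(x),\qquad |\delta V|(B_r(x))=O(r^d).$$
This condition involves only the measures of balls centred at $x$.

Given a good point $x$, a scale $\varepsilon$, a varifold $W$ and a point $z$, put
$$B=B_{2\varepsilon}(x),\qquad h=|z-x|,\qquad \alpha=\frac{\Delta_B(V,W)}{\theta\varepsilon^d},\qquad \beta=\frac{\Delta_B(\mu,\|W\|)}{\theta\varepsilon^d}\le\alpha.$$

**Theorem B.** *Let $x$ be a good point.*

**(a)** *$H^V_\varepsilon(x)\to H(x)$ as $\varepsilon\to0$.*

*Now let $\rho'$ and $\xi$ be Lipschitz, and put $\Lambda=\operatorname{Lip}(\rho')/C_\rho$. There are $c,C>0$, independent of $\varepsilon,W,z$, such that the following hold whenever $\varepsilon\le c$ and $\beta+h\le c\varepsilon$.*

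**(b)** *$H^W_\varepsilon(z)$ is defined, and*
$$|H^W_\varepsilon(z)-H^V_\varepsilon(x)|\le 2\Lambda\frac{\alpha}{\varepsilon^2}+C\,\frac{\beta+h}{\varepsilon}.$$

**(c)** *Let $V,T,x$ be as in III. If $\int\|S-T(y)\|\,d\nu_y(S)\le\tau$ for $y=z$ and for $\|W\|$-a.e. $y\in B_\varepsilon(z)$, then*
$$|H^{W,\perp}_\varepsilon(z)-H^{V,\perp}_\varepsilon(x)|\le C\,\frac{\beta+\tau+h}{\varepsilon}.$$

Theorem A follows in a few lines (Section 4). The simplifications over [2] are these.

- **Consistency.** The original proof blows up to an approximate tangent plane, splits $\delta V$ into absolutely continuous and singular parts, uses Lebesgue points of $H$, and estimates three errors. Here $\delta V$ is never split and no tangent plane appears. Numerator and denominator converge for the same reason.
- **Stability.** Lemma 4.4 of [2] contains six comparison estimates and a second blow-up. Here there is one inequality for the numerator and one for the denominator. We move the centre of the kernel against the *measure* $\delta V$, which avoids a differentiation and gains a factor $\varepsilon$.
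- **Orthogonal version.** We freeze the normal projection at $x$. One product rule then replaces two Lipschitz computations with moving projections. The detour through Brakke's perpendicularity theorem [2, Proposition 4.7] is not needed.

I keep two ideas from [2]: testing $\Delta_B$ with the kernels, and a three-term comparison in (c) based on $(I-T(x))T(x)=0$. The step-function argument in the lemma below is the classical one behind the Helly–Bray theorem. No result of [2] is used.

## 3. Proof of Theorem B

**Lemma.** *Let $\sigma$ be a scalar or vector Radon measure with*
$$\frac{\sigma(B_r(x))}{\omega_dr^d}\to a,\qquad |\sigma|(B_r(x))=O(r^d)\qquad(r\to0).$$
*For $k\in\{\rho,\xi\}$ we have $\sigma(k_x)\to a$ as $\varepsilon\to0$. If $k$ is Lipschitz, $\varepsilon$ is small and $h=|z-x|<\varepsilon$, then*
$$|\sigma(k_z)-\sigma(k_x)|\le Ch/\varepsilon.\tag{1}$$

*Proof.* The first claim says that
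$$\varepsilon^{-d}\int k(|y-x|/\varepsilon)\,d\sigma(y)\to a\,C_k.$$
For $k=\mathbf 1_{[0,t)}$ with $0<t\le1$ this is the hypothesis, since $C_k=\omega_dt^d$. For bounded Borel $k$ vanishing on $[1,\infty)$, both sides are linear in $k$ and bounded by $C\sup|k|$, uniformly for small $\varepsilon$. So the claim passes to step functions and then to their uniform limits, which include $\rho$ and $\xi$.

For (1), the function $k_z-k_x$ is supported in $B_{2\varepsilon}(x)$ and bounded by $Ch\,\varepsilon^{-d-1}$. ∎

### Proof of (a)

The lemma, applied to $\mu$ and to $\delta V$, gives
$$D:=\mu(\xi_x)\to\theta,\qquad N:=\delta V(\rho_x)\to-\theta H(x).$$
Hence $H^V_\varepsilon(x)=-N/D\to H(x)$. ∎

### Proof of (b)

Take $c\le\frac12$ small, so that $\overline B\subset\Omega$ and $\rho_z,\xi_z$ are supported in $B$. Put $D'=\|W\|(\xi_z)$ and $N'=\delta W(\rho_z)$.

A scalar or vector Lipschitz function $f$ supported in $B\times G$ satisfies $|f|\le2\varepsilon\operatorname{Lip}f\le\operatorname{Lip}f$. Applying the definition of $\Delta_B$ to $e\cdot f/\operatorname{Lip}f$, for unit vectors $e$, gives
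$$|W(f)-V(f)|\le\alpha\,\theta\varepsilon^d\operatorname{Lip}f,\tag{2}$$
with $\beta$ in place of $\alpha$ if $f$ does not depend on $S$.

*The denominator.* Since $\operatorname{Lip}\xi_z\le C\varepsilon^{-d-1}$, estimates (2) and (1) give
$$|D'-D|\le\big|\|W\|(\xi_z)-\mu(\xi_z)\big|+|\mu(\xi_z)-\mu(\xi_x)|\le C(\beta+h)/\varepsilon.$$
As $D\to\theta$, we have $D'\ge\theta/2$ once $c$ is small enough. Also $N/D$ is bounded. So for any vectors $u,u'$ with $|u|\le|N|$,
$$\left|\frac{u'}{D'}-\frac uD\right|=\frac{|u'-u-(D'-D)\,u/D|}{D'}\le\frac2\theta|u'-u|+C\,\frac{\beta+h}{\varepsilon}.\tag{3}$$

*The numerator.* Since $\rho'(0)=0$, we have $|\rho'(t)|\le|t|\operatorname{Lip}\rho'$. The Hessian of $\rho(|y|)$ has, almost everywhere, the eigenvalues $\rho''(|y|)$ and $\rho'(|y|)/|y|$. Therefore
$$|\nabla\rho_z|\le\Lambda\varepsilon^{-d-1},\qquad \operatorname{Lip}\nabla\rho_z\le\Lambda\varepsilon^{-d-2}.\tag{4}$$
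Thus $f(y,S)=S\,\nabla\rho_z(y)$ has $\operatorname{Lip}f\le\Lambda\varepsilon^{-d-2}$. By (2) and (1),
$$|N'-N|\le|W(f)-V(f)|+|\delta V(\rho_z)-\delta V(\rho_x)|\le\theta\Lambda\frac{\alpha}{\varepsilon^2}+C\frac h\varepsilon.$$
Apply (3) with $u=N$ and $u'=N'$. ∎

### Proof of (c)

Shrink $c$ so that $T$ is $L$-Lipschitz on $\overline{B_{2c}(x)}$. Put
$$Q=I-T(x),\qquad Q'=\int_G(I-S)\,d\nu_z(S),\qquad g(y)=Q\,T(y)\,\nabla\rho_z(y),$$
with $g=0$ outside $B$. The two curvatures are $-QN/D$ and $-Q'N'/D'$. By (3), it suffices to show that $|Q'N'-QN|\le C(\beta+\tau+h)/\varepsilon$.

First, $\mu(g)=Q\,\delta V(\rho_z)$, so (1) gives
$$|\mu(g)-QN|\le Ch/\varepsilon.\tag{5}$$

Second, $QT(y)$ is $L$-Lipschitz and vanishes at $x$, so its norm on $B$ is at most $2L\varepsilon$. By (4) and the product rule, $\operatorname{Lip}g\le3L\Lambda\varepsilon^{-d-1}$. Hence (2) gives
$$\big|\|W\|(g)-\mu(g)\big|\le C\beta/\varepsilon.\tag{6}$$

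Third, $\|Q'-Q\|\le\tau+Lh$ and $Q'S-QT(y)=(Q'-Q)S+Q(S-T(y))$. Apply this identity to $\nabla\rho_z(y)$ and integrate against $W$ to get
$$\big|Q'N'-\|W\|(g)\big|\le(2\tau+Lh)\,\|W\|(|\nabla\rho_z|)\le C(\tau+h)/\varepsilon.\tag{7}$$
The last step uses (2) and (4), which give $\|W\|(|\nabla\rho_z|)\le\mu(|\nabla\rho_z|)+\theta\Lambda\beta/\varepsilon^2\le C/\varepsilon$.

Adding (5), (6) and (7) completes the proof. ∎

## 4. Deduction of Theorem A

We use two textbook facts, both also used in [2].

- **Density** [1, Theorem 2.83]. If $\mu=\theta\mathcal H^d|_M$ is a Radon measure with $M$ countably $d$-rectifiable, then $\mu(B_r(x))/(\omega_dr^d)\to\theta(x)\in(0,\infty)$ for $\mu$-a.e. $x$.
- **Besicovitch differentiation** [1, Theorem 2.22]. For a scalar or vector Radon measure $\sigma$, the ratio $\sigma(B_r(x))/\mu(B_r(x))$ has a finite limit for $\mu$-a.e. $x$. The limit is the density of the $\mu$-absolutely continuous part of $\sigma$.

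Take $\sigma=\delta V$ and $\sigma=|\delta V|$. It follows that, in I and II, almost every point is good and $H(x)$ is the generalized mean curvature. In III every $x\in M$ is good. Indeed $\theta=1$, and the divergence theorem gives $\delta V=-H\mu$ near $x$, where the classical mean curvature $H$ is continuous and normal.

**Part I** is now Theorem B(a).

**Part II.** Take $(\varepsilon,W,z)=(\varepsilon_i,V_i,z_i)$. The hypothesis for the single ball $B_{2\varepsilon_i}(x)$ gives
$$\beta\le\alpha\le d_i\,\frac{\mu(B_{2\varepsilon_i+\eta_i}(x))}{\theta\varepsilon_i^d}=(2^d\omega_d+o(1))\,d_i.\tag{8}$$
So (b) applies for large $i$ and bounds the difference by $(2^{d+1}\omega_d\Lambda+o(1))(d_i+h_i)/\varepsilon_i^2$. This proves the inequality with $C=2^{d+2}\omega_d/C_\rho$, which is independent of $V$ and $x$. Convergence follows from (a).

**Part III.** The computation in (8) now gives $\beta=O(d_i)$. Since $B_{\varepsilon_i}(z_i)\subset B_{\varepsilon_i+h_i}(x)$ and $z_i\in\operatorname{spt}\|V_i\|$, part (c) applies with $\tau=\tau_i$ and gives the inequality. Convergence follows because, by (a),
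$$H^{V,\perp}_\varepsilon(x)=QH^V_\varepsilon(x)\to QH(x)=H(x).\qquad∎$$

## 5. Complements

Nothing in this section is needed for the proofs above.

**Weaker scale conditions.** If only $\eta_i=O(\varepsilon_i)$, the computation in (8) still gives $\alpha=O(d_i)$. Hence the convergence in II holds as soon as
$$d_i=o(\varepsilon_i^2),\qquad h_i=o(\varepsilon_i),\qquad \eta_i=O(\varepsilon_i).$$
The stability error is then $O(d_i/\varepsilon_i^2+h_i/\varepsilon_i)$.

**Crossings and junctions.** Suppose that near $x$ the varifold $V$ is a finite sum of unit-multiplicity $C^2$ sheets $M_j$ containing $x$. The sheets may have $C^2$ boundary, provided the boundary terms of their first variations cancel. Then $\delta V=-\sum_jH_j\,\mathcal H^d|_{M_j}$ with each $H_j$ continuous. The sheet $M_j$ has density $w_j\in\{\frac12,1\}$ at $x$. So $x$ is good, with
$$H(x)=\frac{\sum_jw_jH_j(x)}{\sum_jw_j}.$$
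Parts (a) and (b) therefore apply at the crossing of two circles and along the junction of a standard double bubble. These averages were observed numerically in [2, §§8.2–8.3]. Theorem A does not cover them, since these points form a null set and have no tangent plane.

**The power $\varepsilon^{-2}$ in (b) is sharp.** Let $V$ be the horizontal axis in $\mathbb R^2$, and let $x=z=0$. Let $W$ be the same line with multiplicity $1+t\rho'(y_1/\varepsilon)$, for a small fixed $t>0$. Admissible test functions are bounded by $2\varepsilon$, so $\alpha\le Ct\varepsilon$. Since $\rho'$ is odd, $H^V_\varepsilon(0)=0$ and $\|W\|(\xi_0)=1$. Thus, for some $c'>0$ depending only on $\rho$,
$$|H^W_\varepsilon(0)|=\frac{t}{C_\rho\,\varepsilon}\int_{\mathbb R}(\rho')^2\ \ge\ c'\,\frac{\alpha}{\varepsilon^2}.$$

**A scale condition in III is necessary.** Keep the same $V$, with $T$ constant and $x=z_i=0$. Take $\rho(t)=e^{-1/(1-t^2)}$ on $(-1,1)$ and $\xi(t)=-t\rho'(t)$, so that $C_\xi=C_\rho$. Multiplying either kernel by a positive constant does not change $H_\varepsilon$.

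Let $s=s_i\downarrow0$ with $s<\frac12$. Put an atom of mass $s$ with horizontal direction at each point $(js,0)$, $j\in\mathbb Z$. Then move the atom $j=1$ to $(s^2,0)$ and rotate its line by the angle $s$, obtaining a line $S$. Call the resulting varifold $V_i$.

We have $\|V_i\|=\Phi_\#\mu$ for a map $\Phi$ that moves points by at most $2s$. For a $1$-Lipschitz $f$ supported in a ball $B$, it follows that
$$\big|\|V_i\|(f)-\mu(f)\big|\le2s\,\mu\big(B\cup\Phi^{-1}(B)\big)\le2s\min\{\mu(B^{2s}),\|V_i\|(B^{2s})\}.$$
So all hypotheses of III other than the scale condition hold, with $d_i=\eta_i=2s$ and $\tau_i=s$.

Take $\varepsilon_i=s/2$. Only the moved atom contributes to the two sums, and $H^{V_i}_{\varepsilon_i}(0)=Se_1/s^2$. Its normal component has length $\sin s\cos s/s^2\to\infty$. On the other hand, $H^{V,\perp}_{\varepsilon_i}(0)=0$ and $(d_i+\tau_i+h_i)/\varepsilon_i=6$. So the inequality in III fails for every constant $C$.
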